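\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dv}{div}

\title[Local Shadowing by Rescaling]{Local Shadowing by Rescaling: A Direct Construction of Dense Manifold Realizations}
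\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Oprocha and Rego. On a compact manifold of dimension at least two, a $C^0$-dense set of homeomorphisms have a transitive chain class $D$ made of shadowable points, while shadowing fails for the map, for $D$, and for all chain classes near $D$. In our proof $D$ is a finite union of tori, and pseudo-orbits through it are traced by means of rescaled copies of one volume-preserving diffeomorphism. The same mechanism works in all dimensions. The local block is bi-Lipschitz, hence of finite entropy, and $D$ has positive entropy in dimensions at least three.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $f$ has the shadowing property if its approximate orbits stay close to true ones. Morales \cite{Mo} localized this notion by considering only the approximate orbits that pass through a given point, which leads to the set $\Sh(f)$ of \textit{shadowable points}. On closed smooth manifolds shadowing is $C^0$-generic \cite{PP}, so typically every point is shadowable for a global reason. Oprocha and Rego \cite{OR} asked whether a whole chain class can consist of shadowable points when no such reason is available, either globally or in the surrounding classes. Their main theorem is the following answer, and our purpose is to give it a simple proof.

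\begin{mainthm}[{\cite[Theorem~A]{OR}}]\label{mainA}
For every compact manifold $M$ of dimension $n\ge2$ there is a $C^0$-dense set $\mathcal R\subset\Homeo(M)$ whose elements $f$ have the following properties:
\begin{enumerate}
\item shadowing fails for $f$;
\item some chain class $D$ of $f$ is transitive and contained in $\Sh(f)$, but shadowing fails for $f|_D$;
\item for some neighborhood $V$ of $D$, shadowing fails for the restriction of $f$ to each chain class that meets $V$.
\end{enumerate}
These maps are obtained by inserting a local block of finite topological entropy. If $n\ge3$, then $0<\htop(f|_D)<\infty$, and the block can be chosen as an arbitrarily $C^0$-small perturbation of an Axiom~A building block.
\end{mainthm}

Here $M$ is a topological manifold, possibly with boundary. Blocks are defined in Section~\ref{sec:blocks}. Ours are bi-Lipschitz, and the Axiom~A building block may be prescribed freely.

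The argument in \cite{OR} starts from Plykin-type attractors on spheres and performs infinitely many Denjoy--Rees modifications \cite{BCLR}, with fibres supplied by the Jewett--Krieger theorem. Shadowing is then excluded through gaps in the entropy spectrum, using \cite{LO}. Dimension two is treated by a second construction, based on inverse limits. We need none of these tools.

Instead, we take a volume-preserving map $g$ of the torus $\bbT^{n-1}$ and surround the torus by invariant slabs of geometrically decreasing thickness, alternately attracting and repelling. In each attracting slab we compose $g\times\id$ with a rescaled copy of a fixed volume-preserving diffeomorphism, which stretches small horizontal cubes over much larger ones. Each conclusion then has a direct explanation. The stretching traces all fine pseudo-orbits of $g$. Preservation of volume makes each slab a single chain class. Near the boundary of a slab orbits keep their height while pseudo-orbits can drift, so shadowing fails there. Finally, rescaling does not change Lipschitz constants, so the entropy is finite. It remains to choose $g$ transitive and without shadowing, and we do this by an explicit formula. The only deep results used are the annulus and isotopy theorems, which serve, as in \cite{OR}, to make room for the block in an arbitrary homeomorphism.

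Several ideas come from earlier work. From \cite{OR} we keep the general layout: a central class enclosed by alternating barriers, tracing in neighboring layers, and insertion into a periodic ball. Our stretching map is a conservative, invertible counterpart of the sawtooth circle maps in \cite[Section~4.5]{OR}. Tracing by orbits of a nearby map, and the failure of shadowing at a fold, both appear in the study of tent maps by Coven, Kan and Yorke \cite{CKY}. Covering arguments of the kind we use are familiar from proofs that shadowing is generic \cite{PP,GL}. Our map of $\bbT^2$ is built from tent shears, whose mixing properties were studied in \cite{MSW,ELM}; the argument with growing segments is an elementary form of the one in \cite{ELM}.

Section~\ref{sec:prel} collects the background. Section~\ref{sec:real} constructs the stretching map, proves a realization criterion, supplies the map $g$, and derives Theorem~\ref{mainA}. Section~\ref{sec:final} contains further comparisons with \cite{OR}.

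\section{Preliminaries}\label{sec:prel}

We use the maximum metric on $\R^k$, on $\bbT^k=\R^k/\Z^k$ and on products. The closed ball in $\R^k$ or $\bbT^k$ with center $x$ and radius $r$ is denoted by $Q(x,r)$. The \emph{height} of a point $(x,t)$ of $\R^k\times\R$ or $\bbT^k\times\R$ is $t$.

\subsection{Pseudo-Orbits, Chain Classes and Entropy}

Let $f$ be a homeomorphism of a compact metric space. A sequence $(z_i)_{i\in\Z}$ is a \emph{$\delta$-pseudo-orbit} if $d(f(z_i),z_{i+1})\le\delta$ for all $i$; we call it \emph{fine} when $\delta$ is small. It is \emph{$\eps$-traced} by $z$ if $d(f^i(z),z_i)\le\eps$ for all $i$. The map $f$ has \emph{shadowing} if, for each $\eps>0$, all sufficiently fine pseudo-orbits are $\eps$-traced. A point $x$ belongs to $\Sh(f)$ if this holds for the pseudo-orbits with $z_0=x$.

Two points, possibly equal, are \emph{chain related} if they lie on a common periodic $\delta$-pseudo-orbit for every $\delta>0$. The resulting equivalence classes are the \emph{chain classes}; they are compact and invariant. The map $f$ is \emph{transitive} (respectively, \emph{mixing}) if for all nonempty open sets $U,U'$ we have $f^i(U)\cap U'\ne\emptyset$ for some $i>0$ (respectively, for all large $i$).

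We use the following standard facts, in which $q\ge1$; see \cite{AH,KH} for background.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:power} $f$ has shadowing if and only if $f^q$ does. The set $\Sh(f)$ is invariant and contains $\Sh(f^q)$. Shadowing passes to clopen invariant subsets, and from a direct product to its factors.
\item\label{F:class} The chain classes of $f$ are the sets $\bigcup_{i=0}^{q-1}f^i(C)$, where $C$ is a chain class of $f^q$.
\item\label{F:volume} If the space is connected and $f$ preserves a finite measure of full support, then the whole space is one chain class.
\item\label{F:lip} A Lipschitz map of a compact Riemannian manifold has finite topological entropy \cite[Theorem~3.2.9]{KH}.
\end{enumerate}
The statements about $f^q$ follow by sampling pseudo-orbits of $f$ at multiples of $q$, and by filling in pseudo-orbits of $f^q$ with true iterates. For \ref{F:volume}, recurrent points are dense by the Poincar\'e recurrence theorem. Hence lying on a common periodic $\delta$-pseudo-orbit is an equivalence relation on the whole space with open classes.

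\subsection{Extension of Local Homeomorphisms}

\begin{theorem}[Disc theorem]\label{thm:disc}
Let $W\subset\R^n$ be open and connected, $n\ge 2$, and let $e$ be an orientation-preserving embedding of a neighborhood of $x\in W$ into $W$. There is a compactly supported homeomorphism $h$ of $W$ with $h\circ e=\id$ near $x$. If $e$ is a smooth embedding, then $h$ can be chosen to be a diffeomorphism.
\end{theorem}

The smooth case is \cite[Chapter~8, Theorem~3.1]{Hi}. The topological case is the usual consequence of the annulus and isotopy theorems, completed in \cite{Ki,Qu} and recalled in \cite[Theorems~A.3 and~A.4]{BCO}. Indeed, we may assume that $e(x)=x$. Take closed round balls $B,B'\subset W$ centered at $x$, with $B$ so small that $e$ is defined near $B$ and $B\cup e(B)\subset\interior B'$. By the annulus theorem, $B'\setminus\interior e(B)$ is homeomorphic to $\bbS^{n-1}\times[0,1]$, so $e|_B$ extends to a homeomorphism of $B'$. By the isotopy theorem, its restriction to $\partial B'$, which preserves orientation, is isotopic to the identity. Extending over a collar gives $h^{-1}$.

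\section{Realization and density}\label{sec:real}

Throughout this section $k=n-1\ge1$.

\subsection{A volume-preserving tool for tracing}

All tracing orbits will come from the following lemma. Put $J=[3.4,3.6]$.

\begin{lemma}\label{lem:stretch}
Let $0<\rho\le\frac16$. There is a volume-preserving diffeomorphism $H$ of $\R^k\times\R$ that commutes with the translations by $\Z^k\times\{0\}$, is the identity outside $\R^k\times[3.3,3.7]$, and has the following property. For all $x\in\R^k$ and $t\in J$ there is $t'\in J$ such that
\begin{equation}\label{eq:stretch}
H\bigl(Q(x,\rho)\times\{t\}\bigr)\supset Q(x,\tfrac14)\times\{t'\}.
\end{equation}
\end{lemma}

\begin{proof}
We first describe a local move. Consider a closed box $C=Q(a,R)\times I$, a height $s\in I$ and a factor $\mu\ge1$. We claim that some volume-preserving diffeomorphism, supported in any given neighborhood of $C$, agrees on $Q(a,R/\mu)\times I$ with the saddle
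\[
(x,t)\longmapsto\bigl(a+\mu(x-a),\ s+\mu^{-k}(t-s)\bigr).
\]
To see this, assume that $(a,s)=0$. Take a smooth cutoff function $\chi$ equal to $1$ near $C$, and put $Y(x,t)=\chi(x,t)\,t\,x\in\R^k$. The vector field $(\partial_tY,-\dv_xY)$ is divergence free and equals $(x,-kt)$ on $C$. Its flow at time $\log\mu$ proves the claim.

Now fix an integer $m\ge1/\rho$. To each $a\in\frac1m\Z^k$ assign a height $s_a\in\interior J$, in such a way that $s_a=s_b$ exactly when $a-b\in\Z^k$. Choose $0<r<\frac1{2m}$ so small that the intervals $J_a=[s_a-r,s_a+r]$ lie in $J$ and are disjoint for different heights. Then each of the two families
\[
\text{columns }\ Q(a,r)\times J,\qquad\text{plates }\ Q(a,\tfrac13)\times J_a
\]
is $\Z^k$-periodic and consists of pairwise disjoint boxes. Let $H_1$ perform the move with center $(a,s_a)$ and factor $1/r$ in every column. Let $H_2$ perform the move with the same center and factor $1/(3r)$ in every plate. In each case we use periodic cutoffs with disjoint supports inside $\R^k\times[3.3,3.7]$. Put $H=H_2\circ H_1$.

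For $t\in J$, the set $H_1(Q(a,r)\times\{t\})$ contains $Q(a,r)\times\{t_1\}$ for some $t_1\in J_a$. The map $H_2$ sends the latter onto $Q(a,\frac13)\times\{t'\}$ for some $t'\in J_a$. Given $x$, choose $a$ within distance $\rho/2$ of $x$. Then $Q(x,\rho)\supset Q(a,r)$ and $Q(a,\frac13)\supset Q(x,\frac14)$, which gives \eqref{eq:stretch}.
\end{proof}

\subsection{A realization criterion}\label{sec:criterion}

Let $g$ be a volume-preserving bi-Lipschitz homeomorphism of $\bbT^k$. We associate with it a homeomorphism $F$ of
\[
P=\bbT^k\times[-1,1].
\]
Let $\ell\ge1$ be a Lipschitz constant for $g^{-1}$, and take $H$ from Lemma~\ref{lem:stretch} with $\rho=1/(8\ell)$. Fix a piecewise linear increasing homeomorphism $\gamma_0$ of $[1,5]$ with
\[
\gamma_0=\id\ \text{ on }[1,2]\cup[3,4],\qquad
\gamma_0>\id\ \text{ on }(2,3),\qquad
\gamma_0<\id\ \text{ on }(4,5).
\]
The intervals $\theta[1,5]$, where $\theta=\pm5^{-j}$ and $j\ge1$, tile $[-1,1]\setminus\{0\}$. Define $\gamma$ on $[-1,1]$ and $\Gamma$ on $\R^k\times[-1,1]$ to be the identity at height $0$, and elsewhere by
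\[
\gamma(\theta t)=\theta\gamma_0(t),\qquad
\Gamma(\theta z)=\theta\cdot(\id\times\gamma_0)(H(z)),
\]
where $t\in[1,5]$ and $z\in\R^k\times[1,5]$.

The map $\Gamma$ preserves each layer $\R^k\times\theta[1,5]$, fixes its boundary pointwise, and moves its points by $O(|\theta|)$. Hence it is a homeomorphism. The Lipschitz constants of $\Gamma^{\pm1}$ are the same on all layers, so by subdividing line segments we see that $\Gamma$ is bi-Lipschitz. Since $1/\theta$ is an integer, $\Gamma$ descends to $P$. We set
\[
F=\Gamma\circ(g\times\id)\colon P\to P.
\]
This is a bi-Lipschitz homeomorphism, equal to $g\times\id$ at the heights $0$ and $\pm1$.

\begin{definition}
A homeomorphism $f$ of a compact $n$-manifold $M$ \emph{carries} $F$ if, for some embedded copy of $P$ in $M\setminus\partial M$ and some $q\ge1$, the sets $P,f(P),\dots,f^{q-1}(P)$ are pairwise disjoint and $f^q|_P=F$.
\end{definition}

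\begin{theorem}\label{thm:criterion}
Suppose that $g$ is transitive and does not have shadowing. Then every $f$ that carries $F$ satisfies \textup{(1)--(3)} of Theorem~\ref{mainA}, with $\htop(f|_D)=\htop(g)/q$.
\end{theorem}

\begin{proof}
The set $V_0=\bbT^k\times(-1,1)$ is open in $M$ by invariance of domain. On $P$ we use the product metric, which is uniformly equivalent to the metric of $M$. Put $D_0=\bbT^k\times\{0\}$, and call the sets $\bbT^k\times\theta[1,2]$ and $\bbT^k\times\theta[3,4]$ \emph{slabs}. In the first three steps, orbits, pseudo-orbits and chain classes are those of $f^q\colon M\to M$.

\smallskip
\emph{\textbf{Step 1:} the chain classes meeting $V_0$ are $D_0$ and the slabs.}
Each of these sets is connected and invariant, and $F$ preserves Lebesgue measure on it. By \ref{F:volume}, each lies in a single chain class.

Call a closed interval $I\subset(-1,1)$ \emph{attracting} if $\gamma(I)\subset\interior I$, and \emph{repelling} if $\gamma^{-1}(I)\subset\interior I$. The endpoints of such an interval are not fixed by $\gamma$. Thus $\bbT^k\times I$ contains every slab that it meets, and $F^i(\bbT^k\times I)=\bbT^k\times\gamma^i(I)$ for all $i\in\Z$. Compactness gives the following barrier property:
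\begin{itemize}
\item[$(*)$] a sufficiently fine pseudo-orbit cannot leave $\bbT^k\times I$ if $I$ is attracting, and cannot enter it if $I$ is repelling.
\end{itemize}
In both cases, a chain class that meets $\bbT^k\times I$ is contained in it. Being invariant, the class is then contained in $\bbT^k\times\bigcap_{i\in\Z}\gamma^i(I)$.

Every nonzero $t\in(-1,1)$ lies either in an attracting interval $\theta[s,s']$ with $2<s<3$ and $4<s'<5$, or in a repelling interval $\theta[0.9,2.5]$. The corresponding intersections are $\theta[3,4]$ and $\theta[1,2]$. So a chain class that meets $V_0\setminus D_0$ is contained in a slab. Moreover, for $\theta>0$ the interval $\theta[-4.5,4.5]$ is attracting and $\theta[-2.5,2.5]$ is repelling. These intervals shrink to $0$, so the class containing $D_0$ equals $D_0$.

\smallskip
\emph{\textbf{Step 2:} shadowing fails for $f^q$ and for its restriction to each slab.}
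Every slab contains a set $\bbT^k\times[c,c']$, with $c<c'$, in a neighborhood of which $F=g\times\id$. Fix $x\in\bbT^k$. Let $t_i=c$ for $i\le0$ and $t_i=c'$ for $i\ge N$, and interpolate linearly in between. For large $N$, the sequence $(g^i(x),t_i)$ is an arbitrarily fine pseudo-orbit in the slab. But every point of $M$ close to $(x,c)$ keeps its height forever, so its orbit stays away from the height $c'$.

\smallskip
\emph{\textbf{Step 3:} $D_0\subset\Sh(f^q)$.}
Fix $\theta=5^{-j}$. Choose $0<\sigma<\theta$ such that $\Gamma$ moves the points of $\bbT^k\times[-\sigma,\sigma]$ by at most $\rho\theta/2$. Apply $(*)$ to an attracting and a repelling interval around $0$, both inside $[-\sigma,\sigma]$. It shows that a sufficiently fine pseudo-orbit $(z_i)$ with $z_0\in D_0$ has the form $z_i=(x_i,t_i)$ with $|t_i|\le\sigma$ for all $i\in\Z$. If its errors are also at most $\rho\theta/2$, then $d(g(x_i),x_{i+1})\le\rho\theta$.

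Put $Q_i=Q(x_i,\theta/4)$. Since $1/(4\ell)=2\rho$, we have
\[
g(Q_i)\supset Q(g(x_i),2\rho\theta)\supset Q(x_{i+1},\rho\theta).
\]
By \eqref{eq:stretch}, rescaled by $\theta$, for every $i\in\Z$ and $t\in\theta J$ there is therefore $t'\in\theta J$ with
\[
F(Q_i\times\{t\})\supset Q_{i+1}\times\{t'\}.
\]
Use these inclusions successively for $i=-N,\dots,N-1$, and pull back a point of the last cube. We get a point $z$ with $F^i(z)\in Q_i\times\theta J$ for $|i|\le N$. By compactness, some $z$ satisfies this for all $i\in\Z$, and this point $5\theta$-traces $(z_i)$. As $\theta$ is arbitrarily small, the step is complete.

\smallskip
\emph{\textbf{Step 4:} passage from $f^q$ to $f$.}
Put $D=\bigcup_{i=0}^{q-1}f^i(D_0)$ and $V=\bigcup_{i=0}^{q-1}f^i(V_0)$. By \ref{F:class} and Step~1, the chain classes of $f$ meeting $V$ are the disjoint unions $\bigcup_{i=0}^{q-1}f^i(C)$, where $C$ is $D_0$ or a slab. The map $f^q|_C$ does not have shadowing, by the assumption on $g$ or by Step~2. Hence, by \ref{F:power}, shadowing fails for the restriction of $f$ to each of these classes. Steps~2 and~3, together with \ref{F:power}, also show that shadowing fails for $f$ and that $D\subset\Sh(f)$. Finally, $f$ cyclically permutes the $q$ components of $D$, with return map $g$. So $f|_D$ is transitive and has entropy $\htop(g)/q$.
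\end{proof}

\subsection{The central dynamics on tori}

For $k=1$ an irrational rotation will serve as $g$. To obtain positive entropy for $k\ge2$, we use a piecewise linear hyperbolic map. Its slope is chosen so that an unstable curve has a corner on a stable curve and touches it from one side.

Define $\lambda>1$ by $\lambda+\lambda^{-1}=12$, and put $K=\lambda-\lambda^{-1}$. Both numbers lie in $(11,12)$. Let $\phi$ be the $1$-periodic tent function with
\[
\phi(y)=Ky\ \text{ on }[-\tfrac14,\tfrac14],\qquad
\phi(y)=K(\tfrac12-y)\ \text{ on }[\tfrac14,\tfrac34].
\]
Then $T(x,y)=(y,\,x+\phi(y))$ is an area-preserving bi-Lipschitz homeomorphism of $\bbT^2$.

\begin{lemma}\label{lem:mixing}
The map $T$ is mixing and $\htop(T)\ge\log2$.
\end{lemma}

\begin{proof}
Call a line segment \emph{steep} if its direction is $(a,1)$ with $|a|\le\frac12$. Its \emph{size} is its vertical extent, measured in $\R^2$. Suppose that a steep segment does not cross the circles $y=\pm\frac14$. Then its image is a segment with direction $(1,a\pm K)$, so it is steep and its size is at least $8$ times larger.

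A steep segment of size $\eta$ has a subsegment of size $\min\{\eta/2,1/4\}$ that does not cross these circles. Hence its image contains a steep segment of size $\min\{4\eta,2\}$. It follows that, for a nonempty open set $U$ and all large $i$, the set $T^i(U)$ contains a segment $\{p+s(a,1):|s|\le1\}$ with $|a|\le\frac12$. Exchanging the coordinates turns $T^{-1}$ into $(x,y)\mapsto(y,x-\phi(y))$, to which the same argument applies. So, for a nonempty open set $U'$, some $T^{-j}(U')$ contains a segment $\{p'+s'(1,a'):|s'|\le1\}$ with $|a'|\le\frac12$. Choose lifts with $\|p-p'\|\le\frac12$. The two lines meet at parameters satisfying
\[
\tfrac12\max\{|s|,|s'|\}\le\|s(a,1)-s'(1,a')\|=\|p-p'\|\le\tfrac12,
\]
so the segments themselves meet. Thus $T^{i+j}(U)\cap U'\ne\emptyset$ for all large $i$.

Next consider the disjoint closed strips $|y|\le\frac18$ and $|y-\frac12|\le\frac18$. A steep segment spanning either strip is mapped to a steep segment of size at least $2$, which has subsegments spanning each of them. So every finite itinerary between the two strips occurs, and $\htop(T)\ge\log2$.
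\end{proof}

\begin{lemma}\label{lem:corner}
The map $T$ does not have shadowing.
\end{lemma}

\begin{proof}
For a real sequence $y=(y_i)_{i\in\Z}$ put $\Delta_i(y)=y_{i+1}-y_{i-1}-\phi(y_i)$. The orbits of $T$ are the sequences $(y_{i-1},y_i)\bmod\Z^2$ for which all $\Delta_i(y)$ are integers. The linear recurrence
\begin{equation}\label{eq:linear}
w_{i+1}=w_{i-1}+Kw_i
\end{equation}
has the basic solutions $\lambda^i$ and $(-\lambda)^{-i}$. Let
\[
u_i=\tfrac14\lambda^i\quad(i\le0),\qquad u_i=\tfrac14(-\lambda)^{-i}\quad(i\ge0).
\]
Then $\Delta_i(u)=0$ for $i\ne0$, and $\Delta_0(u)=-\frac14(K+2\lambda^{-1})=-3$. So $u$ describes an orbit.

Given $N\ge2$, put $v_i=u_i$ for $i\le0$ and $v_i=u_i+\frac18\lambda^{i-N}$ for $1\le i\le N$. Continue $v$ so that $\Delta_i(v)=0$ for $i\ge N$. We have $|v_i|<\frac16$ for $0\ne i\le N$. Hence $\Delta_i(v)$ differs from $\Delta_i(u)$ only for $i=0,1$, and by at most $\lambda^{1-N}$. Thus $(v_{i-1},v_i)$ is a $\lambda^{1-N}$-pseudo-orbit. We show that it is not $\eps$-traced for $\eps=\frac1{100}$.

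Otherwise some orbit is described by a sequence $y$ with $|y_i-v_i|\le\eps$ for all $i$. The integers $\Delta_i(y)$ and $\Delta_i(u)$ differ by at most $(K+2)\eps+\lambda^{1-N}<1$, so they are equal. Therefore $w=y-u$ satisfies \eqref{eq:linear} for $0\ne i\le N$. At $i=0$, since $u_0=\frac14$ is the peak of $\phi$, we get instead
\[
w_1=w_{-1}-K|w_0|.
\]
The sequence $w$ is bounded for $i\le0$, so it is a multiple of $\lambda^i$ there, and $w_{-1}=w_0/\lambda$. Put $c_i=w_{i+1}+w_i/\lambda$. Then
\[
c_0=2w_0/\lambda-K|w_0|\le0,
\]
and \eqref{eq:linear} gives $c_i=\lambda c_{i-1}$ for $1\le i\le N$. Hence $c_{N-1}\le0$. On the other hand, $w_N\ge\frac18-\eps$ and $w_{N-1}\ge-\eps$, so $c_{N-1}>0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:g}
For every $k\ge1$ there is a transitive volume-preserving bi-Lipschitz homeomorphism $g$ of $\bbT^k$ without shadowing, such that:
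\begin{enumerate}
\item there is an isotopy $(g_s)_{s\in[0,1]}$ from $g_0=\id$ to $g_1=g$ for which the map $(x,s)\mapsto(g_s(x),s)$ is bi-Lipschitz;
\item $0<\htop(g)<\infty$ if $k\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R_\alpha$ for the translation by $\alpha$. For $k=1$ take $g_s=R_{s\alpha}$ with $\alpha$ irrational. For small $\delta>0$ the $\delta$-pseudo-orbit $i\mapsto i(\alpha+\delta)$ is not $\frac18$-traced, so shadowing fails.

For $k\ge2$ let $R_\alpha$ be a minimal translation of $\bbT^{k-2}$, which is a point if $k=2$. Put $T_s(x,y)=(y,x+s\phi(y))$ and $g_s=T_s^2\times R_{s\alpha}$. Then (1) holds, because $T_0^2=\id$. The map $g=T^2\times R_\alpha$ is the product of a mixing map and a minimal one, so it is transitive. It does not have shadowing, by Lemma~\ref{lem:corner} and \ref{F:power}. Item (2) follows from Lemma~\ref{lem:mixing} and \ref{F:lip}.
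\end{proof}

From now on, $F$ is the map associated with this $g$ in Section~\ref{sec:criterion}.

\subsection{Local models on balls}\label{sec:blocks}

Let $\bbB$ be the closed round unit ball in $\R^n$. A \emph{local block} is a bi-Lipschitz homeomorphism of $\bbB$ that carries $F$ and is the identity on $\partial\bbB$. Every local block has finite entropy, by \ref{F:lip}.

\begin{lemma}\label{lem:block}
A local block exists in every dimension $n\ge2$.
\end{lemma}

\begin{proof}
The torus $\bbT^k$ embeds in $\R^{k+1}$ as an iterated hypersurface of revolution. A tubular neighborhood gives a smooth copy of $\bbT^k\times[-2,2]$ in $\interior\bbB$. Let $L=F$ for $|t|\le1$, let $L(x,t)=(g_{2-|t|}(x),t)$ for $1\le|t|\le2$, and let $L=\id$ on the rest of $\bbB$. These bi-Lipschitz pieces agree on their common boundaries, so $L$ is a local block.
\end{proof}

To make the last assertion of Theorem~\ref{mainA} precise, we call a homeomorphism of $\bbB$ an \emph{Axiom~A building block} if in polar coordinates it has the form
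\[
(x,r)\longmapsto(A_r(x),\beta(r)).
\]
Here $\beta$ is an increasing homeomorphism of $[0,1]$, and $(A_r)$ is a piecewise smooth path of diffeomorphisms of $\bbS^{n-1}$ with $A_0=A_1=\id$, equal to a fixed Axiom~A diffeomorphism on some interval. The Plykin-type map that is perturbed in \cite[Section~4.4]{OR} is of this form.

\subsection{Insertion and density}

A single small perturbation creates a periodic ball, in which a block can then be placed.

\begin{lemma}\label{lem:spot}
Let $f_0\in\Homeo(M)$ and $\eps>0$. There are a chart domain $U\subset M\setminus\partial M$ of diameter less than $\eps$, a homeomorphism $h$ with compact support in $U$, a closed round ball $B\subset U$ and $q\ge1$ with the following property. For $f_1=h\circ f_0$, the sets $B,f_1(B),\dots,f_1^{q-1}(B)$ are pairwise disjoint and $f_1^q|_B=\id$. If $M$ is smooth and $f_0$ is a diffeomorphism, then the chart and $h$ can be chosen to be diffeomorphisms.
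\end{lemma}

\begin{proof}
Cover $M$ by finitely many coordinate balls and half-balls of diameter less than $\eps$, and remove $\partial M$ from them. An orbit in $M\setminus\partial M$ visits one of the resulting sets, say $U$, at three times $i_1<i_2<i_3$. The three transitions between these visits cannot all reverse the orientation of $U$, since one is the composition of the other two. So there is a least $q\ge1$ for which the open set
\[
O=\{x\in U\cap f_0^{-q}(U): f_0^q\text{ preserves the orientation of $U$ at }x\}
\]
is nonempty. By minimality of $q$, for $0<i<q$ the fixed points of $f_0^i$ are nowhere dense in $O$. Hence we can choose $x\in O$ fixed by none of these maps.

The set $W=U\setminus\{f_0(x),\dots,f_0^{q-1}(x)\}$ then contains both $x$ and $f_0^q(x)$. It is connected because $n\ge2$. Theorem~\ref{thm:disc} gives $h$ with compact support in $W$ such that $h\circ f_0^q=\id$ near $x$. If $B$ is a small ball around $x$, the sets $f_0^i(B)$, $0\le i<q$, are pairwise disjoint, and those with $i>0$ miss the support of $h$. On $B$ we therefore have $f_1^i=f_0^i$ for $0\le i<q$, and $f_1^q=h\circ f_0^q=\id$.
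\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Let $L$ be any local block; one exists by Lemma~\ref{lem:block}. Given $f_0\in\Homeo(M)$ and $\eps>0$, apply Lemma~\ref{lem:spot}. Transport $L$ to $B$ by a similarity in the chart, extend it by the identity, and put
\begin{equation}\label{eq:insert}
f=L\circ h\circ f_0.
\end{equation}
Since $L\circ h$ is supported in $U$, the maps $f^{\pm1}$ tend uniformly to $f_0^{\pm1}$ as $\eps\to0$. So the maps \eqref{eq:insert} form a dense set $\mathcal R$. The sets $f^i(B)$, $0\le i<q$, are pairwise disjoint and $f^q|_B=L$. As $L$ carries $F$, so does $f$. Theorem~\ref{thm:criterion} and Proposition~\ref{prop:g} now give (1)--(3), and also $0<\htop(f|_D)<\infty$ when $n\ge3$. The block $L$ has finite entropy by \ref{F:lip}.

It remains to find local blocks arbitrarily close to a given Axiom~A building block. Reparametrize the path $(A_r)$ slightly, so that it is stationary near its ends and corners. Approximate $\beta$ by a diffeomorphism that is the identity near $0$ and $1$. This approximates the building block by a diffeomorphism $f_0$ of $\bbB$ equal to the identity on $\partial\bbB$. Now apply \eqref{eq:insert} to this $f_0$, with $M=\bbB$ and the smooth case of Lemma~\ref{lem:spot}. The resulting map is bi-Lipschitz, is the identity on $\partial\bbB$, carries $F$, and is as close to $f_0$ as we wish. It is the required local block.
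\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\begin{remark}
The last paragraph of the proof applies to any diffeomorphism of a smooth compact manifold. Thus every diffeomorphism, whether or not it satisfies Axiom~A, is a $C^0$-limit of bi-Lipschitz elements of $\mathcal R$, and these have finite entropy on all of $M$. In particular, the hyperbolicity of the building block plays no role here: the entropy of $D$ comes from the map $T$.
\end{remark}

\begin{remark}
Our argument also avoids a step in \cite[Section~4.2]{OR} that we were unable to justify. There a factor map $\Pi$ is obtained as a limit of homeomorphisms $\Psi_j$. For every $j$ it is required that $d_{C^0}(\Psi_j,\Pi)<\eps_j$, where $\eps_j$ is such that $d(a,b)<2\eps_j$ implies $d(\Psi_j^{-1}(a),\Psi_j^{-1}(b))<\frac1{2j}$. If $\Pi(x)=\Pi(y)$, these conditions give $d(x,y)<\frac1{2j}$ for all $j$. So they make $\Pi$ a conjugacy, whereas the extension is meant to increase entropy. The proof above shows that Theorem~\ref{mainA} does not depend on this step.
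\end{remark}

Two questions of Oprocha and Rego are close to our construction but are not answered by it. The first is whether $D$ can have positive entropy on a surface \cite[Problem~2]{OR}. For $n=2$ our central map is a circle homeomorphism, so its entropy is zero. The second is whether the examples can be diffeomorphisms \cite[Problem~3]{OR}. Rescaling keeps the derivatives of the copies of $H$ bounded, but does not make them converge along $D$.

\end{document}
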